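\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{{\bf x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MKs}{{\rm MK}_{\rm sym}}
\newcommand{\MKc}{{\rm MK}_{\rm cyc}}
\newcommand{\DK}{{\rm DK}_{\rm sym}}
\newcommand{\Ps}{{\mathcal P}_{\rm sym}(\Omega^N,\mu)}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Polar decompositions of vector fields by $N$-involutions:\\ counterexamples and the sharp regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghoussoub and Moameni stated that any $N-1$ bounded vector fields on a bounded domain $\Omega\subset\R^d$ are represented by a concave-convex Hamiltonian along the orbits of a measure preserving $N$-involution that solves a symmetric Monge-Kantorovich problem. We show that this is not always so, and we find the exact smoothness at which the statement ceases to be generically true. For every $N\geq 2$, every $d\geq 1$ and every absolutely continuous measure, the involution exists and is unique for generic fields of class $C^{k,\alpha}$ if $k+\alpha<2$, while it fails to exist on a non-empty open set of fields if $k+\alpha\geq 2$. We also prove a decomposition, valid for all bounded fields and all measures, in which the involution acts on $\Omega\times[0,1]$. Three examples show that the restrictions in this last result are necessary.
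\end{abstract}

\section{Introduction}

Let $\mu$ be a Borel probability measure on a bounded open set $\Omega\subset\R^d$, let $N\geq2$ and $m=(N-1)d$, and let $u=(u_1,\dots,u_{N-1}):\Omega\to\R^m$ be a family of bounded Borel vector fields. We write points of $(\R^d)^N$ as $\x=(x_0,\dots,x_{N-1})=(x,y)$, where $x=x_0$, $y\in\R^m$, and indices are read modulo $N$. The symmetric Monge-Kantorovich problem attached to $u$ is
\begin{equation}\label{mks}
\MKs(u)=\sup\Big\{\int c_u\,d\pi;\ \pi\in\Ps\Big\},\qquad c_u(\x)=\langle u(x),y\rangle=\sum_{j=1}^{N-1}\langle u_j(x_0),x_j\rangle .
\end{equation}
Here $\Ps$ consists of the probabilities on $\Omega^N$ that have marginals $\mu$ and are invariant under $\sigma\x=(x_1,\dots,x_{N-1},x_0)$. Maximizers in (\ref{mks}) will be called {\it optimal plans}. An {\it $N$-involution} is a measure preserving map $S$ with $S^N=I$ a.e. It defines a plan $\pi_S=(I,S,\dots,S^{N-1})_\#\mu$, and $\MKc(u)$ denotes the supremum in (\ref{mks}) over plans of this form.

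For a function $H$ of $\x$, put $H^\sigma=\sum_{i=0}^{N-1}H\circ\sigma^i$. We call $H$ {\it antisymmetric} if $H^\sigma=0$, {\it sub-antisymmetric} if $H^\sigma\leq0$, and {\it concave-convex} if it is concave in $x$ and convex in $y$. The dual problem of Ghoussoub and Moameni \cite{GM2} is
\[
\DK(u)=\inf_H\int_\Omega L_H(x,u(x))\,d\mu,\qquad L_H(x,p)=\sup_{y\in\Omega^{N-1}}\{\langle p,y\rangle-H(x,y)\},
\]
where $H$ ranges over the bounded continuous antisymmetric functions on $\Omega^N$.

\begin{definition}\rm
A {\it polar decomposition} of $u$ consists of an $N$-involution $S$ and a concave-convex $H:\R^d\times\R^m\to\R$, sub-antisymmetric on $\Omega^N$, such that
\begin{equation}\label{rep}
u(x)\in\partial_yH(x,y)\qquad\hbox{and}\qquad H^\sigma(x,y)=0
\end{equation}
at $(x,y)=(x,Sx,\dots,S^{N-1}x)$, for $\mu$-almost every $x$.
\end{definition}
The second condition in (\ref{rep}) is automatic for antisymmetric $H$, and it is part of the construction in \cite{GM2}. It is what ties $S$ to $u$. Without it, the field $u(x)=x$ on $(-1,1)$ would be represented by $S=-I$ and $H=y^2+3xy-4x^2$. With it, $S$ occurs in a polar decomposition exactly when $\pi_S$ is optimal (see section 3).

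The main theorem of \cite{GM2} (Theorem 1.6 there) states that if $\mu$ is absolutely continuous and $\partial\Omega$ is negligible, then $\MKc(u)$ is attained for every $u$, and so yields a polar decomposition. The case $N=2$ was stated in \cite[Theorem 1.1]{GM1} for fields that are non-degenerate in the sense of Brenier \cite{Br}. Both statements are false, as the following example shows.

\medskip\noindent{\bf A counterexample.} Let $N=2$, let $\mu$ be uniform on $\Omega=(-2,1)$, and let
\[
u(x)=x\quad\hbox{for }x\leq0,\qquad u(x)=-5x\quad\hbox{for }x\geq 0 .
\]
With $a=(I+u)/2$ and $b=(I-u)/2\geq0$, we have
\[
a(x)^2+a(y)^2-u(x)y-u(y)x=(a(x)-a(y))^2+2b(x)b(y)\geq0 .
\]
Pair each $x\in(0,1)$ with $-2x$. This uses half of the mass of $(-2,0)$, and we leave the other half on the diagonal. The resulting symmetric plan gives equality above, so every optimal plan does. An optimal involution would therefore satisfy $Sx=-2x$ a.e. on $(0,1)$. It would then send almost all of $(-2,0)$ into $(0,1)$, which is impossible.

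\medskip
The gap in \cite[Section 4]{GM2} lies in the use of Dini's theorem. It presupposes that the right derivative of $r\mapsto L_{H_\infty-rH}(x,u(x))$ at $0$ is the value of $H$ at the maximizer of least norm. That derivative is in fact the largest value of $H$ over all maximizers.

One is thus led to ask how large the set of decomposable fields is. Our main result answers this across the H\"older scale. For an integer $k\geq0$ and $0\leq\alpha\leq1$, let $C^{k,\alpha}$ be the Banach space of restrictions to $\Omega$ of the maps in $C_b^{k,\alpha}(\R^d;\R^m)$, with the quotient norm. As usual $C^{k,0}=C^k$.

\begin{theorem}\label{main}
Let $N\geq2$, $d\geq1$, and let $\mu$ be absolutely continuous. Let $E$ be either $C^{k,\alpha}$ or its subspace of single fields $(u_1,0,\dots,0)$.
\begin{enumerate}
\item If $k+\alpha<2$, there is a dense $G_\delta$ set ${\mathcal G}\subset E$ such that every $u\in{\mathcal G}$ has a polar decomposition. Its involution $S$ is unique, and $\pi_S$ is the only optimal plan.
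\item If moreover $0<\alpha<1$, there is one $v\in E$ such that, for every $u\in E$, we have $u+tv\in{\mathcal G}$ for all but countably many $t\in\R$.
\item If $k+\alpha\geq2$, there is a non-empty open set of $u\in E$ for which $\MKc(u)$ is not attained and no polar decomposition exists.
\end{enumerate}
For the spaces $C^0$ and $L^\infty(\mu)$, assertion 1 holds for every non-atomic $\mu$.
\end{theorem}
Thus the decomposition is generic in $C^{1,\alpha}$ for every $\alpha<1$, and it is not even dense in $C^{1,1}$. Assertion 2 shows that $\mathcal G$ is also prevalent in the sense of \cite{HSY}. The open set in assertion 3 is a $C^{1,1}$-neighbourhood of a smooth field, so it contains polynomial fields. The set $\mathcal G$ is described by an intrinsic condition, given in Definition \ref{rough}.

Our second result is the form of the decomposition that survives for all fields. It requires nothing of $\mu$ or of $\partial\Omega$.

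\begin{theorem}\label{general}
For every $\mu$ and every bounded Borel $u$, there is a globally Lipschitz concave-convex Hamiltonian $H$, sub-antisymmetric on all of $(\R^d)^N$, with the following properties.
\begin{enumerate}
\item $\MKs(u)=\DK(u)$. Both are attained, the latter at $\bar H=H-\frac1NH^\sigma$. If $\mu$ is non-atomic, they equal $\MKc(u)$.
\item A plan $\pi\in\Ps$ is optimal if and only if (\ref{rep}) holds $\pi$-a.e.
\item There is an $N$-involution $\hat S$ of $(\Omega\times[0,1],\mu\otimes dt)$ such that (\ref{rep}) holds for almost every $(x,t)$ with $y=(P\hat S^j(x,t))_{j=1}^{N-1}$, where $P$ is the projection onto $\Omega$.
\item Suppose that $\mu$ is absolutely continuous and that $u$ is approximately differentiable a.e., for instance $u\in BV_{loc}$. Then for every optimal plan $\pi$,
\[
u(x)=\nabla_yH(x,y)=\nabla_y\bar H(x,y)\qquad\pi\hbox{-a.e.}
\]
If in addition, for a.e. $x$, the vector $\sum_{j=1}^{N-1}\big[\nabla u_j(x)^Tx_j+u_j(x_{N-j})\big]$ determines $x_1$ as $(x_1,\dots,x_{N-1})$ ranges over $\Omega^{N-1}$, then $u$ has a polar decomposition and the optimal plan is unique.
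\end{enumerate}
\end{theorem}
The last hypothesis is the twist condition used in \cite{GM2} for uniqueness. We see that it also restores existence. When $N=2$, the function $\bar H$ is both concave-convex and antisymmetric, and it can replace $H$ throughout. In section 6 we show that $[0,1]$ cannot be replaced by a countable set, that for $N\geq3$ one cannot require $H$ to be antisymmetric (or even to vanish on the diagonal, as is done in \cite{GM2}), and that the gradient formula can fail for merely bounded fields.

\medskip
Mass splitting for untwisted costs is a known phenomenon; see Gangbo and McCann \cite{GMc} and McCann and Rifford \cite{McR}. The closest earlier result is that of Gerolin, Kausamo and Rajala \cite{GKR}, who built an absolutely continuous marginal with no optimal map for the three-marginal repulsive harmonic cost. That cost corresponds to $u_1=u_2=-I$, so their example already contradicts the attainment in \cite{GM2} for $N=3$ and a particular $\mu$. Their mechanism has recently been adapted to the Coulomb cost \cite{OA}. For two-marginal splitting that is stable under $C^2$ perturbations of the cost, see Moameni and Rifford \cite{MoR}. In these works the marginals are built to suit the cost, whereas in Theorem \ref{main} the measure is prescribed. Generic uniqueness of the plan among all $C^k$ costs is proved in \cite{McR}, but this does not produce a map.

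As for Theorem \ref{general}, the duality with antisymmetric Hamiltonians is due to \cite{GM2}, and the equality with $\MKc$ comes from Colombo and Di Marino \cite{CD}. We lift the problem to the graph of $u$ as Ghoussoub and Maurey do \cite{GMa}, and we concavify in the first variable following Galichon and Ghoussoub \cite{GG}. Assertion 2 is analogous to the polar inclusion of Douglas \cite{Do} in Brenier's setting.

Theorem \ref{general} is proved in sections 2 and 3 and in the appendix, and Theorem \ref{main} in sections 4 and 5.

\section{Concave-convex Hamiltonians from Kantorovich potentials}

We use the multi-marginal duality theorem \cite{Ke} in the following form. Let $\nu$ be a probability on a compact metric space $K$, and let $Q\in C(K^N)$. Then $\int Q\,d\gamma$ has a maximum among the probabilities $\gamma$ with all marginals $\nu$. Moreover, this maximum equals $\sum_i\int f_i\,d\nu$ for some bounded Borel functions satisfying $\sum_if_i(z_i)\geq Q$ on $K^N$.

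\begin{lemma}\label{pot}
Optimal plans exist. Moreover, there are a Borel set $\Omega_u\subset\Omega$ of full $\mu$-measure and a convex function $L$ on $\R^d\times\R^m$, whose Lipschitz constant is bounded in terms of $N$, $\Omega$ and $\sup|u|$, such that $\ell(x)=L(x,u(x))$ satisfies
\begin{equation}\label{slack}
\int\ell\,d\mu=\MKs(u),\qquad D(\x):=\sum_i\ell(x_i)-c_u^\sigma(\x)\geq0\quad\hbox{on }\Omega_u^N .
\end{equation}
The $\sigma$-invariant set $\Gamma=\{\x\in\Omega_u^N;\,D(\x)=0\}$ carries every optimal plan, and
\begin{equation}\label{subp}
y\in\partial_pL(x,u(x))\qquad\hbox{for all }(x,y)\in\Gamma .
\end{equation}
\end{lemma}
\begin{pf}
Let $K$ be the support of $\nu=(I,u)_\#\mu$. For $z_i=(x_i,p_i)\in\R^d\times\R^m$, set
\[
Q(z_0,\dots,z_{N-1})=\sum_i\big\langle p_i,(x_{i+1},\dots,x_{i+N-1})\big\rangle .
\]
This function is cyclically symmetric and affine in each $z_i$, and it equals $c_u^\sigma$ when $p_i=u(x_i)$ for all $i$. The measures with marginals $\nu$ are the lifts of the measures with marginals $\mu$, and averaging over the powers of $\sigma$ does not change the integral of $Q$. Hence $\max\int Q\,d\gamma=N\,\MKs(u)$, and optimal plans exist.

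The average $f$ of the potentials $f_i$ satisfies $\sum_if(z_i)\geq Q$ on $K^N$, with equality a.e. for a maximizer $\gamma$. Define
\[
L(z)=\sup\Big\{Q(z,z_1,\dots,z_{N-1})-\sum_{i\geq1}f(z_i);\ z_1,\dots,z_{N-1}\in K\Big\}.
\]
This is a supremum of affine functions with bounded slopes. We have $L\leq f$ on $K$ and $L=f$ $\nu$-a.e. Let $\Omega_u$ be the set of $x$ such that $(x,u(x))\in K\cap\{L=f\}$. Then (\ref{slack}) holds, and $\int D\,d\pi=0$ for optimal $\pi$. If $(x,y)\in\Gamma$, the supremum defining $L(x,u(x))$ is attained at $z_i=(x_i,u(x_i))$. The corresponding affine function has $p$-gradient $y$, which gives (\ref{subp}).
\end{pf}

Let $M=\sum_j\sup|u_j|$. We define
\begin{equation}\label{defH}
H(x,y)=\sup_\lambda\Big\{\int\big[\langle u(\xi),y\rangle-\ell(\xi)\big]\,d\lambda(\xi)-M\Big|x-\int\xi\,d\lambda(\xi)\Big|\Big\},
\end{equation}
where $\lambda$ ranges over the finitely supported probabilities on $\Omega_u$.

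\begin{proposition}\label{ham}
The function $H$ is Lipschitz, concave-convex and sub-antisymmetric on $(\R^d)^N$. It satisfies
\begin{equation}\label{minor}
H(x,y)\geq\langle u(x),y\rangle-\ell(x)\qquad\hbox{for }x\in\Omega_u,\ y\in\R^m,
\end{equation}
with equality on $\Gamma$, and (\ref{rep}) holds at every point of $\Gamma$.
\end{proposition}
\begin{pf}
The expression in braces is uniformly Lipschitz in $(x,y)$, uniformly bounded at the origin, affine in $y$, and jointly concave in $(x,\lambda)$. So $H$ is Lipschitz and concave-convex. The choice $\lambda=\delta_x$ gives (\ref{minor}).

Take $\lambda_0,\dots,\lambda_{N-1}$ with barycenters $b_i$, and put $p_{ij}=\int u_j\,d\lambda_i$. Integrating $D\geq0$ against $\lambda_0\otimes\dots\otimes\lambda_{N-1}$ gives $\sum_{i,j}\langle p_{ij},b_{i+j}\rangle\leq\sum_i\int\ell\,d\lambda_i$. Hence, for any $\x$,
\[
\sum_{i,j}\langle p_{ij},x_{i+j}\rangle-\sum_i\int\ell\,d\lambda_i\leq\sum_{i,j}\langle p_{ij},x_{i+j}-b_{i+j}\rangle\leq M\sum_i|x_i-b_i| .
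\]
Taking the supremum over the $\lambda_i$ yields $H^\sigma(\x)\leq0$.

For $\x\in\Gamma$, the inequalities (\ref{minor}) at the $N$ points $\sigma^i\x$ add up to $H^\sigma(\x)\geq-D(\x)=0$. So they are all equalities and $H^\sigma(\x)=0$. Equality in (\ref{minor}) at $(x,y)$ implies $u(x)\in\partial_yH(x,y)$.
\end{pf}

\begin{lemma}\label{weak}
Let $F$ be bounded, continuous and sub-antisymmetric on $\Omega^N$, and let $\pi\in\Ps$. Then $\int c_u\,d\pi\leq\int L_F(x,u(x))\,d\mu$. Equality holds if and only if, for $\pi$-a.e. $(x,y)$, we have $F^\sigma(x,y)=0$ and the supremum defining $L_F(x,u(x))$ is attained at $y$.
\end{lemma}
\begin{pf}
Integrate $c_u(x,y)\leq L_F(x,u(x))+F(x,y)$, and use $\int F\,d\pi=\frac1N\int F^\sigma d\pi\leq0$.
\end{pf}

\begin{lemma}\label{graph}
Suppose that $x_0$ determines $x_1$ on $\Gamma\cap\Omega_1^N$, for some Borel set $\Omega_1$ of full $\mu$-measure. Then there is only one optimal plan, and it is $\pi_S$ for an $N$-involution $S$.
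\end{lemma}
\begin{pf}
Under an optimal $\pi$, the conditional law of $x_1$ given $x_0$ is a Dirac mass $\delta_{Sx_0}$. The map $S$ is measurable and, up to null sets, independent of $\pi$. By invariance, $x_{i+1}=Sx_i$ holds $\pi$-a.e. for all $i$ modulo $N$. Thus $\pi=\pi_S$, $S_\#\mu=\mu$ and $S^N=I$ a.e.
\end{pf}

\section{Proof of Theorem \ref{general}}

Let $H$ be given by (\ref{defH}).

1) The function $\bar H$ is antisymmetric and $\bar H\geq H$. By (\ref{minor}), $L_{\bar H}(x,u(x))\leq\ell(x)$ on $\Omega_u$. Together with (\ref{slack}) and Lemma \ref{weak}, this shows that $\MKs(u)=\DK(u)$, with the infimum attained at $\bar H$. Colombo and Di Marino \cite{CD} proved that, for a bounded continuous cost and a non-atomic marginal, the suprema over symmetric plans and over $N$-involutions agree. We apply this to $Q/N$ and $\nu$. Since $x\mapsto(x,u(x))$ is an isomorphism of $(\Omega,\mu)$ with $(K,\nu)$, we get $\MKs(u)=\MKc(u)$ for non-atomic $\mu$.

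2) An optimal plan is carried by $\Gamma$, where (\ref{rep}) holds. Conversely, if (\ref{rep}) holds $\pi$-a.e., then there is equality in Lemma \ref{weak}, so $\pi$ is optimal. This converse applies to the Hamiltonian of any polar decomposition. Consequently,
\begin{equation}\label{equiv}
\hbox{$S$ occurs in a polar decomposition of $u$ if and only if $\pi_S$ is optimal.}
\end{equation}

3) Let $\pi$ be optimal, with conditional laws $\pi_x$ on $\Omega^{N-1}$. Fix a Borel isomorphism $J:\Omega^{N-1}\times[0,1]\to[0,1]$. The measure $J_\#(\pi_x\otimes dt)$ has no atoms, so its distribution function $F_x$ is continuous. The map
\[
\Theta(x,y,t)=\big(x,F_x(J(y,t))\big)
\]
is therefore an isomorphism, modulo null sets, from $\pi\otimes dt$ to $\mu\otimes dt$. Its inverse is given by the quantile functions. Set $\hat S=\Theta\circ(\sigma\times I)\circ\Theta^{-1}$. This is an $N$-involution, and $(P,P\hat S,\dots,P\hat S^{N-1})$ has law $\pi$. We conclude by 2).

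4) This is proved in the appendix. \hfill$\Box$

\section{Proof of Theorem \ref{main}: Existence and uniqueness}

In view of (\ref{subp}), the following non-degeneracy condition is natural. It is a partial version, for the graph measure $(I,w)_\#\mu$, of the condition of charging no $c-c$ hypersurface, which is the sharp hypothesis in Brenier's theorem \cite{Za,Gi}.

\begin{definition}\label{rough}\rm
A bounded Borel map $w:\Omega\to\R^n$ is {\it $\mu$-rough} if, for every convex Lipschitz function $\Phi$ on $\R^d\times\R^n$, the function $\Phi(x,\cdot)$ is differentiable at $w(x)$ for $\mu$-a.e. $x$.
\end{definition}

\begin{proposition}\label{roughmap}
Suppose that $u$ is $\mu$-rough, or that $u=(u_1,0,\dots,0)$ with $u_1$ $\mu$-rough. Then $u$ has a polar decomposition, its involution $S$ is unique, and $\pi_S$ is the only optimal plan.
\end{proposition}
\begin{pf}
Take $\Phi=L$ in the first case, and $\Phi(x,p)=L(x,p,0,\dots,0)$ in the second. By (\ref{subp}), Lemma \ref{graph} applies. Now use (\ref{equiv}).
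\end{pf}

We regard $E$ as a space of maps into $\R^n$, with $n=m$ or $n=d$, and we let $\mathcal G$ be the set of its $\mu$-rough elements. The next lemma is a Baire category argument of a familiar type; compare \cite{BPS,PS}.

\begin{lemma}\label{gdelta}
The set $\mathcal G$ is a $G_\delta$. If $\mu$ is non-atomic, it is dense in $C^0$ and in $L^\infty(\mu)$.
\end{lemma}
\begin{pf}
The convex $1$-Lipschitz functions on $\R^{d+n}$ that vanish at $0$ form a compact metrizable space $\mathcal K$ under locally uniform convergence. The set
\[
\Sigma_\eps=\{(\Phi,x,p)\in{\mathcal K}\times\R^{d+n};\ {\rm diam}\,\partial_p\Phi(x,p)\geq\eps\}
\]
is closed, since limits of subgradients are subgradients. Let ${\mathcal F}_\eps$ be the set of probabilities $\nu$ such that $(\delta_\Phi\otimes\nu)(\Sigma_\eps)\geq\eps$ for some $\Phi\in\mathcal K$. By compactness and the portmanteau theorem, ${\mathcal F}_\eps$ is weakly closed. Hence $E_\eps=\{w\in E;\,(I,w)_\#\mu\in{\mathcal F}_\eps\}$ is closed, and ${\mathcal G}=E\setminus\bigcup_jE_{1/j}$.

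Now let $\mu$ be non-atomic and let $E$ be $C^0$ or $L^\infty(\mu)$. Fix $w\in E$ and $\delta>0$. Let $\tilde\nu$ be the law of $(x,w(x)+\xi)$, where $x$ has law $\mu$ and $\xi$ is independent and uniform in the ball of radius $\delta$. By the theorems of Fubini and Rademacher, $\tilde\nu\notin{\mathcal F}_\eps$. Split $\Omega$ into finitely many Borel sets on which $(x,w(x))$ oscillates by less than $1/j$. On each piece of positive measure, choose a map $v_j$ that sends the normalized restriction of $\mu$ to the law of $\xi$. By the theorems of Lusin and Tietze, we can make $v_j$ continuous on $\R^d$, with $|v_j|\leq\delta$, by changing it on a set of $\mu$-measure less than $1/j$. Then $(I,w+v_j)_\#\mu\to\tilde\nu$, so $w+v_j\notin E_\eps$ for large $j$. Thus $E_\eps$ is nowhere dense, and Baire's theorem applies.
\end{pf}

Density in the stronger norms needs a different idea. Write
\[
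\Delta_hf(x)=f(x+he_1)+f(x-he_1)-2f(x),
\]
and consider positive sequences $(a_j)$ and $(h_j)$ such that
\begin{equation}\label{lac}
\frac{a_{j+1}}{a_j}\to0\quad\hbox{and}\quad\frac{b_j}{b_{j+1}}\to0,\qquad\hbox{where }b_j=\frac{a_j}{h_j^2}.
\end{equation}
In particular $h_j\to0$ and $h_j^2=o(a_j)$. We first show that a kink of a convex function along the graph of $w$ forces the second differences of $w$ to be small in the direction of the kink.

\begin{lemma}\label{kink}
Let $w:\R^d\to\R^n$ be bounded and Borel, with $\|\Delta_{h_j}w\|_{L^4(\Omega)}=O(a_j)$. Let $\Phi$ be convex and Lipschitz, and let $q^\pm(x)\in\partial_p\Phi(x,w(x))$ be measurable. Then
\[
a_j^{-1}\langle q^+-q^-,\Delta_{h_j}w\rangle\to0\qquad\hbox{in }L^2(\Omega).
\]
\end{lemma}
\begin{pf}
Put $f(x)=\Phi(x,w(x))$. By joint convexity,
\[
f(x)+\tfrac12\Delta_hf(x)\geq\Phi\big(x,w(x)+\tfrac12\Delta_hw(x)\big)\geq f(x)+\tfrac12\langle q^\pm(x),\Delta_hw(x)\rangle .
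\]
So $R_j^\pm=a_j^{-1}\big(\Delta_{h_j}f-\langle q^\pm,\Delta_{h_j}w\rangle\big)$ is non-negative. For $\chi\in C_c^\infty(\Omega)$ we have
\[
\int\chi\,\Delta_{h_j}f\,dx=\int f\,\Delta_{h_j}\chi\,dx=O(h_j^2)=o(a_j).
\]
In the same way $a_j^{-1}\Delta_{h_j}w$ tends to $0$ in distributions, hence weakly in $L^4(\Omega)$. As $q^\pm$ is bounded, we get $\int\chi R_j^\pm\,dx\to0$. Since $R_j^\pm\geq0$, it follows that $R_j^\pm\to0$ in $L^1_{loc}(\Omega)$. The sequence in the statement is $R_j^--R_j^+$. It is bounded in $L^4(\Omega)$, so it tends to $0$ in $L^2(\Omega)$.
\end{pf}

\begin{proposition}\label{probe}
Assume (\ref{lac}), and define $v=(v^1,\dots,v^n)$ by
\[
v^r(x)=\sum_{j\geq1}a_j\cos\big(r\langle x,e_1\rangle/h_j\big).
\]
Let $w$ be as in Lemma \ref{kink}, and let $\mu$ be absolutely continuous. Then $w+tv$ is $\mu$-rough for all but countably many $t$.
\end{proposition}
\begin{pf}
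In $a_j^{-1}\Delta_{h_j}v^r$, the terms of index $i<j$ contribute $O(\sum_{i<j}b_i/b_j)$, and those of index $i>j$ contribute $O(\sum_{i>j}a_i/a_j)$. Both tend to $0$ by (\ref{lac}). Hence, uniformly in $x$,
\[
a_j^{-1}\Delta_{h_j}v^r(x)=-2(1-\cos r)\cos\big(r\langle x,e_1\rangle/h_j\big)+o(1).
\]
It follows that $a_j^{-2}\Delta_{h_j}v\otimes\Delta_{h_j}v$ converges weakly in $L^2(\Omega)$ to the invertible constant matrix $M_2={\rm diag}\,(2(1-\cos r)^2)$. Put $w_t=w+tv$. By weak compactness, there are matrix fields $M_0$, $M_1$ and a subsequence, independent of $t$, along which
\[
a_j^{-2}\,\Delta_{h_j}w_t\otimes\Delta_{h_j}w_t\rightharpoonup M(t,\cdot):=M_0+tM_1+t^2M_2\qquad\hbox{in }L^2(\Omega).
\]
For each $x$, the function $t\mapsto\det M(t,x)$ is a polynomial of degree exactly $2n$. So each $x$ lies in at most $2n$ of the sets $Z_t=\{x\in\Omega;\,\det M(t,x)=0\}$, and $\sum_t|Z_t|\leq2n|\Omega|$. Therefore $|Z_t|=0$ for all but countably many $t$.

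Fix such a $t$. Being a weak limit of positive semi-definite matrices, $M(t,x)$ is then positive definite a.e. Given $\Phi$, let $q^\pm(x)$ be the lexicographically largest and smallest points of $\partial_p\Phi(x,w_t(x))$, and let $q=q^+-q^-$. Lemma \ref{kink}, applied to $w_t$, gives
\[
\int_\Omega\langle M(t,x)q,q\rangle\,dx=\lim_j\int_\Omega a_j^{-2}\langle q,\Delta_{h_j}w_t\rangle^2dx=0 .
\]
Thus $q=0$ a.e., which means that $\partial_p\Phi(x,w_t(x))$ is a singleton a.e.
\end{pf}

\begin{pf}[Proof of assertions 1 and 2 of Theorem \ref{main}]
Proposition \ref{roughmap} and Lemma \ref{gdelta} settle the cases of $C^0$ and $L^\infty(\mu)$. In the other cases, it remains to prove that $\mathcal G$ is dense. We extend each $w\in E$ to $\R^d$ with the same regularity.

Suppose that $0<\alpha<1$ and $s=k+\alpha<2$. Take $h_j=2^{-j^2}$ and $a_j=h_j^s$, so that (\ref{lac}) holds. The increment of $\nabla^kv$ over a distance $\rho$ is at most $C\sum_jh_j^\alpha\min(1,\rho/h_j)\leq C'\rho^\alpha$, so $v\in E$. Every $w\in E$ satisfies $|\Delta_hw|\leq C_wh^s$. Proposition \ref{probe} now gives assertion 2, and with it the density of $\mathcal G$.

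The remaining spaces are $C^{0,1}$ and $C^1$. For $w$ in either one, $\|\Delta_hw\|_{L^4(\Omega)}=o(h)$ by Rademacher's theorem and dominated convergence. Let $a(h)=\|\Delta_hw\|_{L^4(\Omega)}+h^{3/2}$. Then $a(h)/h\to0$ and $a(h)/h^2\to\infty$. If $h_j$ decreases fast enough, the numbers $a_j=a(h_j)$ satisfy (\ref{lac}) and $\sum_ja_j/h_j<\infty$. Then $v\in C^1$, and $w+tv\in\mathcal G$ for arbitrarily small $t$.
\end{pf}

\section{Proof of Theorem \ref{main}: Non-existence}

We first modify the identity field on a small set so that the optimal plan can be computed. Fix $x_*\in\Omega$ and $a\neq0$ such that $x_*+ja\in\Omega$ for $0\leq j\leq N-1$. Let $B$ be a Borel set and $g$ a Borel map, with $|x-x_*|\leq\eps$ and $|g(x)-a|\leq\eps$ on $B$. Define
\[
w(x)=x+Ng(x){\bf 1}_B(x),\qquad u^0=(w,0,\dots,0),\qquad T_ix=x+(N-i)g(x)\quad(1\leq i\leq N-1).
\]

\begin{lemma}\label{model}
Let $\eps$ be small enough in terms of $N,a,x_*,\Omega$, and assume that $(T_i)_\#(\mu|_B)\leq\mu$ for each $i$. Then the only optimal plan for $u^0$ is
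\[
\pi^0=\sum_{j=0}^{N-1}\sigma^j_\#(I,T_1,\dots,T_{N-1})_\#(\mu|_B)+(I,\dots,I)_\#\Big(\mu-\mu|_B-\sum_{i=1}^{N-1}(T_i)_\#(\mu|_B)\Big).
\]
\end{lemma}
\begin{pf}
The sets $B,T_1B,\dots,T_{N-1}B$ lie in disjoint balls of $\Omega$. Hence $\pi^0$ is non-negative, and it belongs to $\Ps$. Put $\ell^0=\frac12|x|^2+\frac12|w|^2-\frac N2|g|^2{\bf 1}_B$. Then
\begin{equation}\label{D0}
D^0(\x):=\sum_i\ell^0(x_i)-c^\sigma_{u^0}(\x)=\frac12\sum_i|w(x_i)-x_{i+1}|^2-\frac N2\sum_{i:\,x_i\in B}|g(x_i)|^2 .
\end{equation}
If no coordinate is in $B$, then $D^0\geq0$, with equality exactly on the diagonal.

If $x_0$ is the only coordinate in $B$, the $N$ vectors $w(x_i)-x_{i+1}$ add up to $Ng(x_0)$. By the Cauchy-Schwarz inequality $D^0\geq0$, with equality exactly when $x_i=T_ix_0$ for $1\leq i\leq N-1$.

If at least two coordinates are in $B$, cut the cycle at these coordinates. An arc from $x_i\in B$ to the next $x_{i+k}\in B$ has length $k\leq N-1$. For small $\eps$ we get
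\[
\sum_{j=i}^{i+k-1}|w(x_j)-x_{j+1}|^2\geq\frac{|Ng(x_i)+x_i-x_{i+k}|^2}{N-1}>N|g(x_i)|^2,
\]
so that $D^0>0$.

Since $\int D^0d\pi^0=0$, the optimal plans are the elements of $\Ps$ carried by $\{D^0=0\}$. For such a plan, the first marginal determines the part where $x_0\in B$, symmetry determines the parts where $x_i\in B$, and the marginal then determines the diagonal part.
\end{pf}

Now let $\mu=\rho\,dx$. Choose $\kappa>0$ such that $W=\{x\in\Omega;\,\kappa\leq\rho(x)\leq2\kappa\}$ has positive measure. After discarding a null set, every point of $W$ is a density point of $W$. Pick $x_*\in W$. The sets $\{a;\,x_*+ja\in W\}$ have density one at $0$, so there is $a\neq0$ with $x_*+ja\in W$ for $0\leq j\leq N-1$. We take
\[
g(x)=a+2(x-x_*).
\]
Then $T_i$ is a homothety of ratio $r_i=1+2(N-i)\geq3$, and $x_*$ is a density point of $W\cap\bigcap_iT_i^{-1}W$. Let $B$ be a compact subset of this intersection, of positive measure and close to $x_*$. The density of $(T_i)_\#(\mu|_B)$ is at most $2\kappa/3$ on $T_iB\subset W$, so Lemma \ref{model} applies.

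The plan $\pi^0$ splits mass. This alone says nothing about nearby fields, whose optimal maps might alternate finely between the branches of $\pi^0$. The next result rules this out for perturbations that are small in $C^{1,1}$. Let $\chi_n:\R^d\to[0,1]$ be smooth, equal to $1$ on $B$, and supported within distance $1/n$ of $B$.

\begin{proposition}\label{stable}
Let $u^n=(I+N\chi_ng,0,\dots,0)+v^n$, where $\|v^n\|_{C_b^{1,1}(\R^d;\R^m)}\to0$. Then for all large $n$, no optimal plan for $u^n$ is of the form $\pi_S$.
\end{proposition}

We shall use two standard facts. By Alexandrov's theorem \cite[Theorem 14.25]{Vi}, at almost every point a semi-convex function has a second order expansion and its gradient has the corresponding first order expansion. The Hessian so obtained is the density of the absolutely continuous part of the distributional Hessian \cite[Section 6.4]{EG}. Secondly, if a function has a second order expansion at a density point of a set, and its restriction to that set is minimal there, then its gradient vanishes and its Hessian is positive semi-definite at that point.

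\medskip
\begin{pf}
Suppose that $\pi_n=\pi_{S_n}$ is optimal for $u^n$ along a subsequence. We pass to further subsequences without comment. Let $L_n$, $\ell_n$, $D_n$, $\Gamma_n$ be given by Lemma \ref{pot} for $u^n$, and put $A=\Omega\setminus B$. For $X\in\{A,B\}$, the formulas for $u^0$ and $\ell^0$ on $X$ define an affine map $U^X$ and a quadratic polynomial $q^X$ on $\R^d$.

\smallskip\noindent{\it Step 1: Convergence of the plans.} We have $u^n\to u^0$ boundedly and pointwise. So $\int c_{u^n}d\pi\to\int c_{u^0}d\pi$ uniformly in $\pi\in\Ps$, and $\MKs(u^n)\to\MKs(u^0)$. The $\pi_n$ converge weakly to some $\pi\in\Ps$. Since the marginals are fixed, Lusin's theorem gives $\int\prod_if_i(x_i)\,d\pi_n\to\int\prod_if_i(x_i)\,d\pi$ for all bounded Borel $f_i$. In particular $\pi$ is optimal for $u^0$, so $\pi=\pi^0$.

Put $B_i=T_iB$ for $1\leq i\leq N-1$, and $B_N=A\setminus\bigcup_{i<N}B_i$. Let $G$ be the union of the sets $(B_i)^N$, $1\leq i\leq N$, and of the images of $G_*=B\times B_1\times\dots\times B_{N-1}$ under the powers of $\sigma$. Then
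\begin{equation}\label{boxes}
\pi_n(G)\to1\qquad\hbox{and}\qquad\pi_n(G_*)\to\mu(B)>0 .
\end{equation}

\smallskip\noindent{\it Step 2: Convergence of the potentials.} The $L_n$ are uniformly Lipschitz and the integrals $\int\ell_n\,d\mu$ are bounded. So $L_n$ converges locally uniformly to a convex function $L_\infty$. Define on $\R^d$
\[
\ell_n^X(x)=L_n\big(x,U^X(x)+v^n(x)\big),\qquad\ell^X(x)=L_\infty\big(x,U^X(x)\big).
\]
Then $\ell^X$ is convex and $\ell_n^X\to\ell^X$ locally uniformly. Since $L_n$ is a supremum of affine functions with bounded slopes, $\ell_n^X+\eps_n|x|^2$ is convex for some $\eps_n\to0$.

Passing to the limit in (\ref{slack}), we see that the function equal to $\ell^X$ on each $X$ satisfies (\ref{slack}) for $u^0$, on the set $\bigcap_n\Omega_{u^n}$. Its slack $D$, like $D^0$, is non-negative and vanishes $\pi^0$-a.e. Comparing the first order conditions for these two functions at density points, we get $\nabla\ell^X=\nabla q^X$ $\mu$-a.e. on $X$. Therefore
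\begin{equation}\label{hesslim}
\nabla^2\ell^X=\nabla^2q^X\qquad\mu\hbox{-a.e. on }X .
\end{equation}

\smallskip\noindent{\it Step 3: Convergence of the Hessians in measure.} For a.e. $x\in X$, put $\Psi_n(x)=\nabla^2\ell_n^X(x)-\nabla^2q^X$. These matrices are uniformly bounded below. We claim that $\Psi_n\to0$ in $\mu$-measure.

Let $Y_n^B=\Omega_{u^n}\cap B$ and $Y_n^A=\Omega_{u^n}\cap\{\chi_n=0\}$, so that $u^n=U^X+v^n$ on $Y_n^X$. For a {\it type} $(X_i)\in\{A,B\}^N$, let $\tilde D^0$ be the quadratic polynomial given by the formula (\ref{D0}) for points of $\prod_iX_i$, and let $\mathcal Q$ be its Hessian. On $\prod_iY_n^{X_i}$, the non-negative function $D_n$ coincides with
\begin{equation}\label{ext}
\tilde D_n(\x)=\tilde D^0(\x)+\sum_i(\ell_n^{X_i}-q^{X_i})(x_i)-c^\sigma_{v^n}(\x).
\end{equation}
The gradient of the last term has Lipschitz constant $o(1)$ on bounded sets. Let $G_n$ be the set of $\x\in G\cap\Gamma_n$ such that each $x_i$ belongs to $Y_n^{X_i}$, is a density point of that set, and is a point where $\ell_n^{X_i}$ and $v^n$ have the expansions of Alexandrov's theorem. Then $\pi_n(G_n)\to1$, and for $\x\in G_n$ we have
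\begin{equation}\label{soc}
\nabla\tilde D_n(\x)=0,\qquad{\mathcal M}_n(\x):=\nabla^2\tilde D_n(\x)={\mathcal Q}+{\rm diag}\,(\Psi_n(x_i))+o(1)\geq0,
\end{equation}
with $o(1)$ uniform in $\x$.

The equality cases in the proof of Lemma \ref{model} identify the kernel of $\mathcal Q$. It is $\{(\xi,\dots,\xi);\,\xi\in\R^d\}$ for the type $(A,\dots,A)$, and $\{(\xi,r_1\xi,\dots,r_{N-1}\xi);\,\xi\in\R^d\}$ for the type $(B,A,\dots,A)$. Define $r(x)=r_i$ on $B_i$ for $i<N$, and $r(x)=1$ elsewhere. For every $\x\in G$, the vectors $\zeta_k=(r(x_i)e_k)_i$, $1\leq k\leq d$, then lie in $\ker\mathcal Q$. With $\beta_n=r^2\,{\rm tr}\,\Psi_n\geq-C$, we obtain on $G_n$
\begin{equation}\label{tn}
0\leq t_n(\x):=\sum_k\langle{\mathcal M}_n\zeta_k,\zeta_k\rangle=\sum_i\beta_n(x_i)+o(1).
\end{equation}

Given $\eta>0$, choose compact sets $K^X\subset X$ such that $K=K^A\cup K^B$ satisfies $\mu(K)>1-\eta$, the function $r^2\rho$ is continuous on $K$, and $K^X$ is null for the singular part of the Laplacian of $\ell^X$. The Laplacians of $\ell_n^X+\eps_n|x|^2$ are non-negative measures that converge weakly to the Laplacian of $\ell^X$. Test them against the non-negative upper semi-continuous function $r^2\rho{\bf 1}_{K^X}$, and discard their singular parts. By (\ref{hesslim}), this gives $\limsup_n\int_K\beta_n\,d\mu\leq0$. Since $\pi_n$ has marginals $\mu$,
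\[
\int_{G_n\cap K^N}t_n\,d\pi_n\leq N\int_K\beta_n\,d\mu+NC\big(1-\pi_n(G_n\cap K^N)\big)+o(1)\leq N^2C\eta+o(1).
\]
As $\eta$ is arbitrary, $\pi_n(G_n\cap\{t_n\leq\delta\})\to1$ for each $\delta\in(0,1)$.

On this set, (\ref{tn}) and the lower bound on $\Psi_n$ show that the matrices $\Psi_n(x_i)$, and hence ${\mathcal M}_n$, are uniformly bounded. Since ${\mathcal M}_n\geq0$, we have $|{\mathcal M}_n\zeta_k|^2\leq\|{\mathcal M}_n\|\,t_n\leq C'\delta$. The $i$-th block of ${\mathcal M}_n\zeta_k$ is $r(x_i)\Psi_n(x_i)e_k+o(1)$, and the claim follows.

\smallskip\noindent{\it Step 4: The involution expands volume.} Let $\mathcal Q$ correspond to the type $(B,A,\dots,A)$. A non-zero vector $\xi=(\xi_0,\dots,\xi_{N-1})$ of its kernel has $|\xi_{N-1}|=3|\xi_0|>0$. By compactness, there is $\delta>0$ such that
\begin{equation}\label{cone}
|{\mathcal Q}\xi|\leq3\delta|\xi|\quad\Longrightarrow\quad|\xi_{N-1}|\geq\tfrac52|\xi_0| .
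\end{equation}
Fix a large $n$, and write $T=S_n^{N-1}$ and $\x(z)=(z,S_nz,\dots,S_n^{N-1}z)$. By (\ref{boxes}), Step 3 and Lusin's theorem, there is a compact set $F\subset B$ of positive measure on which $\x(\cdot)$ is continuous, $S_nTz=z$, $\x(z)\in G_n\cap G_*$, and $\|\Psi_n\|\leq\delta$ at every coordinate of $\x(z)$.

Fix $z\in F$, and subtract the equations $\nabla\tilde D_n=0$ at $\x(z)$ and at $\x(z')$. By (\ref{ext}) and the first order expansions of the gradients $\nabla\ell_n^{X_i}$, the vector $\xi=\x(z')-\x(z)$ satisfies $|{\mathcal Q}\xi|\leq3\delta|\xi|$ for all $z'\in F$ close enough to $z$. By (\ref{cone}),
\[
|Tz'-Tz|\geq\tfrac52|z'-z|
\]
for these $z'$. The required closeness is uniform for $z$ in a subset of positive measure. So the inequality holds for all pairs of points in some compact set $F'\subset F$ of positive measure, and $|TF'|\geq\frac52|F'|$. Since $F'$ and $TF'$ lie in $W$,
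\[
\mu(TF')\geq\tfrac52\kappa|F'|>2\kappa|F'|\geq\mu(F').
\]
But $TF'\subset S_n^{-1}F'$ and $S_n$ preserves $\mu$. This is a contradiction.
\end{pf}

\begin{pf}[Proof of assertion 3 of Theorem \ref{main}]
Consider the open ball of $C^{1,1}$ with radius $1/n$ centered at the smooth single field $(I+N\chi_ng,0,\dots,0)$. By Proposition \ref{stable}, there is an $n$ for which no field in this ball has an optimal plan of the form $\pi_S$. For such fields, (\ref{equiv}) excludes a polar decomposition, and $\MKc=\MKs$ is not attained by an $N$-involution. If $k+\alpha\geq2$, the ball meets $E$ in a non-empty open set.
\end{pf}

\section{Sharpness of Theorem \ref{general}}

Call a bounded continuous sub-antisymmetric function $H$ on $\Omega^N$ {\it optimal} if $\int L_H(x,u(x))\,d\mu=\MKs(u)$. By Lemma \ref{weak}, this is the case whenever (\ref{rep}) holds a.e. for some symmetric plan.

\medskip\noindent{\bf 1. A countable extension of $\Omega$ is not enough.} Let $N$ and $d$ be arbitrary, and let $\mu$ be normalized Lebesgue measure. For $t\in[0,1)^d$, let $\tau(t)$ be obtained by keeping only the binary digits of even rank in each coordinate. In Lemma \ref{model} take, with $\eta$ small,
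\[
B=x_*+\eta[0,1)^d,\qquad g(x_*+\eta t)=a+\eta\Big(\tau(t)-\frac t{N-1}\Big).
\]
Then $T_{N-k}(x_*+\eta t)=x_*+ka+\eta(k\tau(t)+\theta_kt)$, where $\theta_k=1-\frac k{N-1}\geq0$. Conditionally on the digits of odd rank, $\tau$ is uniform, and each coordinate of $t$ is an increasing function of the same coordinate of $\tau$. So $\tau\mapsto k\tau+\theta_kt$ acts coordinatewise without decreasing distances, and its law has density at most $1$. Thus $(T_i)_\#(\mu|_B)\leq\mu$, and $\pi^0$ is the only optimal plan.

Now $T_1$ forgets the digits of odd rank. Under $\pi^0$, the conditional law of $x_{N-1}$ given $x_0\in T_1B$ therefore has a non-zero diffuse part. Hence $[0,1]$ cannot be replaced by a countable probability space in assertion 3.

\medskip\noindent{\bf 2. For $N\geq3$, the Hamiltonian cannot always vanish on the diagonal.} Let $d=1$, $\Omega=(-N,2)$ and $u_j(x)=-x$ for all $j$. Then $c_u^\sigma=\sum_ix_i^2-s^2$, where $s=\sum_ix_i$. For $\x\in\{0,1,2-N\}^N$, let $k$ and $j$ count the entries equal to $0$ and to $2-N$, and put $t=1-s=k+(j-1)(N-1)$. The function
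\[
D=t(t-N+1)+(N-2)k
\]
has the form $\sum_i\ell(x_i)-c_u^\sigma$. It is non-negative: this is clear unless $0<t<N-1$, and in that case $k\geq t$, so $D\geq t(t-1)$. It vanishes exactly when $(k,j)$ is $(0,1)$, $(0,2)$ or $(1,1)$. Let $\mu_0$ be the marginal of the uniform measure on $\{D=0\}$. For $\mu_0$, the slack of any optimal potential differs from $D$ by an affine function of $(k,j)$ that vanishes at these three points. So it equals $D$.

Let $\mu_\eps$ be the convolution of $\mu_0$ with the uniform law on $[-\eps,\eps]$. Let $H_\eps$ be any optimal Hamiltonian for $\mu_\eps$ that is convex in $y$. Put $\ell_\eps(x)=L_{H_\eps}(x,u(x))$ and $D_\eps=\sum_i\ell_\eps(x_i)-c_u^\sigma\geq0$. The coordinates of the zeros of $D_\eps$ in $({\rm supp}\,\mu_\eps)^N$ form a set $X_\eps$ of full measure. Varying one coordinate of a zero shows that $\ell_\eps$ is Lipschitz on $X_\eps$, uniformly in $\eps$. The optimal values converge to that of $\mu_0$. By compactness and the uniqueness of $D$, we have $D_\eps(\x)-D([\x])\to0$ uniformly on $X_\eps^N$, where $[\cdot]$ rounds each coordinate to the nearest atom.

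Take a zero $(x,y)\in X_\eps^N$ with $|x|\leq\eps$. For small $\eps$ it rounds to the type $(1,1)$, for which $s=0$. So the mean $\bar y$ of the entries of $y$ satisfies $|\bar y|\leq\eps$. The convex function $h=H_\eps(x,\cdot)-\langle u(x),\cdot\rangle+\ell_\eps(x)$ satisfies $0\leq h\leq D_\eps(x,\cdot)$, by sub-antisymmetry. It vanishes at all permutations of $y$, hence at $(\bar y,\dots,\bar y)$. It is uniformly bounded at $(b,\dots,b)$ for $b\in X_\eps$ near $1$ or near $2-N$. By convexity $h(x,\dots,x)=O(\eps)$, and therefore
\[
H_\eps(x,\dots,x)=h(x,\dots,x)-\frac1ND_\eps(x,\dots,x)\longrightarrow-\frac{(N-1)(N-2)}N<0 .
\]
For small $\eps$, no optimal Hamiltonian that is convex in $y$ can vanish on the diagonal. In particular, none is antisymmetric.

\medskip\noindent{\bf 3. The gradient formula needs some regularity.} Let $N=2$ and $d\geq3$. We use a construction in the spirit of Whitney's counterexample to Sard's theorem. Build a Cantor set in $[0,1]$ by removing central intervals of length $2^{-k}k^{-2}$ at step $k$. Its $d$-th power $Z$ has positive measure. Code the points of $Z$ by binary digits, with $d$ new digits at each step. Under normalized Lebesgue measure $\lambda$ on $Z$, these digits are independent and fair.

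Define $T:Z\to3e_1+[0,1]^d$ by using the digits of non-square rank as the binary expansion of the first coordinate $T^1-3$, and by sharing the remaining digits among the other coordinates, infinitely many to each. Then $T$ is continuous, it is injective off a null set, and it sends $\lambda$ to Lebesgue measure on the cube. If $z$ and $z'$ are first separated at step $k$, then $|z-z'|\geq2^{-k}k^{-2}$ and $|T^1z-T^1z'|\leq2^{-d(k-1)+\sqrt{dk}}$. Since $d\geq3$, there is a constant $C$ with $|T^1z-T^1z'|\leq\frac C2|z-z'|^2$.

Let $\Omega$ be a large ball and $\mu=\frac12(\lambda+T_\#\lambda)$. Choose a Borel function $\omega:Z\to\{\pm1\}$ that takes each value with positive measure in every non-empty open subset of $Z$. For $\lambda$-a.e. $z$, set
\[
\begin{array}{ll}
u(z)=(R+\omega(z))e_1,&\quad\ell(z)=\omega(z)T^1z+\frac C2|z|^2+2R,\\[1mm]
u(Tz)=Cz,&\quad\ell(Tz)=R\,T^1z+\frac C2|z|^2-2R,
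\end{array}
\]
and let $u=0$ elsewhere. The slack $D$ of $\ell$ is at least $2R-O(1)$ at the pairs $(z,z')$ and $(Tz,Tz')$, while
\[
D(z,Tz')=\omega(z)(T^1z-T^1z')+\tfrac C2|z-z'|^2\geq0 .
\]
For large $R$, the involution that exchanges $z$ and $Tz$ is therefore optimal. By Lemma \ref{weak}, any optimal $H$ satisfies, for a.e. $z\in Z$,
\[
H(z,y)\geq H(z,Tz)+(R+\omega(z))\langle e_1,y-Tz\rangle\qquad\hbox{for all }y\in\Omega .
\]
By continuity, this holds at every $z\in Z$ with both signs in place of $\omega(z)$. So $H(z,\cdot)$ is not differentiable at $Tz$ for any $z\in Z$.

\section{Appendix}

We prove assertion 4 of Theorem \ref{general}. Maps in $BV_{loc}$ are approximately differentiable a.e. \cite[Section 6.1]{EG}. A map with the latter property is Lipschitz on each of countably many measurable sets that cover almost all of $\Omega$ \cite[3.1.8]{Fe}. The same then holds for $\ell=L(\cdot,u(\cdot))$, which is thus approximately differentiable a.e. as well. Let $\Omega_1\subset\Omega_u$ be a Borel set of full $\mu$-measure, consisting of density points of $\Omega_u$ at which both $u$ and $\ell$ are approximately differentiable.

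Fix $\x=(x,y)\in\Gamma\cap\Omega_1^N$, and let $q$ be a supergradient of $H(\cdot,y)$ at $x$. By (\ref{minor}),
\[
\langle u(x'),y\rangle-\ell(x')\leq H(x,y)+\langle q,x'-x\rangle\qquad\hbox{for }x'\in\Omega_u,
\]
with equality at $x'=x$. Hence $q=\sum_j\nabla u_j(x)^Tx_j-\nabla\ell(x)$, and $H(\cdot,y)$ is differentiable at $x$.

For $1\leq i\leq N-1$, the function $x'\mapsto H(\sigma^i(x',y))$ is convex. The sum of these functions is at most $-H(x',y)$, with equality at $x$. So any choice of their subgradients at $x$ adds up to $-q$, and each of them has only one subgradient. By (\ref{rep}) at $\sigma^i\x$, that subgradient is $u_{N-i}(x_i)$. In particular,
\begin{equation}\label{foc}
\nabla\ell(x)=\sum_{j=1}^{N-1}\big[\nabla u_j(x)^Tx_j+u_j(x_{N-j})\big].
\end{equation}

Applying this argument at all the points $\sigma^i\x$, we find that $\partial_yH(x,y)=\{u(x)\}$. A finite concave-convex function with a unique subgradient at a point is differentiable there \cite[Theorem 35.8]{Ro}. So $H$ is differentiable at each $\sigma^i\x$. As $H^\sigma$ is maximal at $\x$, its gradient vanishes there, and $\nabla_y\bar H(\x)=\nabla_yH(\x)=u(x)$.

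Finally, under the twist condition, (\ref{foc}) shows that $x_0$ determines $x_1$ on $\Gamma\cap\Omega_1^N$, once a null set is removed from $\Omega_1$. We conclude by Lemma \ref{graph} and (\ref{equiv}). \hfill$\Box$

\end{document}
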